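\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\calD}{\mathcal D}
\newcommand{\calO}{\mathcal O}
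\newcommand{\calP}{\mathcal P}
\newcommand{\calV}{\mathcal V}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\oF}{\overline F}
\newcommand{\setm}{\smallsetminus}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Uniformity of integral points as the denominators vary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uniform bounds for $S$-integral points deduced from the Lang--Vojta conjecture depend on $S$ in an uncontrolled way. We study this dependence in every dimension and over all number fields of bounded degree. We show that the Lang--Vojta conjecture bounds the number of non-exceptional points with a prescribed denominator on a hyperbolic model, independently of the denominator. It also implies that $O(\tau(\fa)^\eps)$ such points have denominator dividing $\fa$, where $\tau$ is the divisor function. Under a case of Campana's conjecture, the number of non-exceptional $S$-integral points is $O(e^{\eps|S|})$. We prove corresponding bounds for stably integral points on arbitrary quasi-projective varieties, and show that on affine schemes the only obstruction to such bounds comes from affine lines in the fibers.
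\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Lang and Vojta predict that rational points are degenerate on varieties of general type, and that integral points are degenerate on varieties of log general type. Caporaso, Harris and Mazur \cite{CHM} discovered that such qualitative statements, applied to fibered powers, give bounds which are uniform in families. For integral points this principle was developed by Abramovich \cite{Aell}, by Abramovich and Matsuki \cite{AM}, and by Ascher, DeVleming and Turchet \cite{ADT}. The main theorem of the last paper \cite[Theorem 1.12]{ADT} concerns good models of stable surface pairs of volume $v$ whose fibers have almost ample log cotangent sheaf. It asserts that the Lang--Vojta conjecture bounds the number of $S$-integral points by a constant $N(K,S,v)$.

These arguments invoke the conjecture afresh for each $S$, and so they leave the following open.

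\begin{question}
How does the number of points depend on the primes at which they are allowed to meet the boundary?
\end{question}

Our goal is to answer this question in arbitrary dimension. Throughout, we fix positive integers $\delta$ and $d$, a real number $\eps>0$, and a finite set $S_0$ of places of $\Q$ containing $\infty$. We let $K$ be any number field of degree at most $d$, and $S$ any finite set of places of $K$ containing the Archimedean ones. A point of a quasi-projective scheme $V$ is \emph{exceptional} if it lies on a positive dimensional closed subvariety of $V_{\overline K}$ which is not of log general type.

\subsection{Uniformity in the denominator}
Consider a model $(\calX,\calD)$ over $\calO_{K,S}$ of degree at most $\delta$ (Definition \ref{def:model}). A rational point $P$ outside the boundary has a \emph{denominator} $\fd(P)$, the ideal of $P^*\calD$, and $P$ is $S$-integral when $\fd(P)=(1)$. We call the model \emph{hyperbolic} if every $\fp$-adic disc which meets the boundary in at most one point has constant reduction, for all $\fp\notin S$ (Definition \ref{def:discs}). For instance, a semistable model is hyperbolic if no stratum of a closed fiber receives a non-constant map from $\Gm$ (Proposition \ref{prop:strata}). Write $\tau(\fa)$ for the number of divisors of an ideal $\fa$.

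\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:A}
Assume the Lang--Vojta Conjecture \ref{conj:LV}. There is a constant $N=N(\delta,d,S_0,\eps)$ with the following property. If $S$ lies over $S_0$, and $(\calX,\calD)$ is a hyperbolic model of degree at most $\delta$, then for all non-zero ideals $\fa,\fc\subset\calO_{K,S}$
\[
\#\{P\in (X\setm D)(K)\text{ non-exceptional}\ :\ \fc\mid\fd(P)\mid\fc\fa\}\le N\,\tau(\fa)^\eps .
\]
\end{theorem}

Uniformity of integral points is the case $\fa=\fc=(1)$. The case $\fa=(1)$ says that a single bound works for every denominator. For example, let $Q$ be an integral binary cubic form with non-zero discriminant. Then the number of coprime solutions of $Q(x,y)=h$ is bounded independently of $h\ne0$, although the number of all solutions is not \cite{Stewart}.

If $\fa$ is a product of $s$ distinct primes, the bound is subexponential in $s$, whichever primes they are. To allow arbitrary exponents we use a case of Campana's conjecture, which is a consequence of Vojta's height conjecture.

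\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:B}
Assume Conjecture \ref{conj:C}. There is a constant $N=N(\delta,d,\eps)$ such that, for every $S$, a hyperbolic model of degree at most $\delta$ has at most $Ne^{\eps|S|}$ non-exceptional $S$-integral points.
\end{theorem}

\subsection{Stably integral points}
One can also dispense with models. Using punctured discs we define the \emph{depth} of a point at a prime, and we call a point \emph{stably $S$-integral} if its depth vanishes outside $S$ (Definition \ref{def:discs}). For curves this is the notion of \cite{Aell,ADT}. The next result makes no assumption on singularities or positivity.

\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:C}
Let $(X,D)$ be a pair of degree at most $\delta$ over $K$.
\begin{enumerate}
\item Assume Conjecture \ref{conj:LV}, and let $S$ lie over $S_0$. At most $N(\delta,d,S_0,\eps)\,\tau(\fa)^\eps$ non-exceptional points have depth at most $\ord_\fp\fa$ at every $\fp\notin S$.
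\item Assume Conjecture \ref{conj:C}. At most $N(\delta,d,\eps)\,e^{\eps|S|}$ non-exceptional points are stably $S$-integral.
\end{enumerate}
\end{theorem}

For the surfaces considered in \cite{ADT} we obtain the following.

\begin{corollary}[see Section \ref{sec:unif}]\label{cor:surfaces}
Let $(X,D)$ be a stable surface pair of volume $v$, with a semistable model over $\calO_{K,S}$ all of whose fibers are stable with almost ample log cotangent sheaf.
\begin{enumerate}
\item Under Conjecture \ref{conj:LV}, if $S$ lies over $S_0$, at most $N(v,d,S_0,\eps)\,\tau(\fa)^\eps$ points have denominator dividing $\fa$.
\item Under Conjecture \ref{conj:C}, at most $N(v,d,\eps)\,e^{\eps|S|}$ points are $S$-integral.
\end{enumerate}
\end{corollary}

\subsection{Affine schemes}
Abramovich showed that integral points on non-minimal Weierstrass models are not uniformly bounded (Example \ref{ex:cusp}). The offending fibers are cuspidal cubics. These are \emph{affine lines}, by which we mean images of non-constant morphisms from $\A^1$ to a geometric fiber. For affine schemes nothing else can go wrong.

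\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:D}
Let $\calV\subset\A^\delta_{\calO_{K,S}}$ be a closed subscheme whose generic fiber is defined by equations of degree at most $\delta$. Consider the non-exceptional points of $\calV(\calO_{K,S})$ whose reduction lies on no affine line, for every $\fp\notin S$. Under Conjecture \ref{conj:LV}, if $S$ lies over $S_0$, their number is at most $N(\delta,d,S_0)$. Under Conjecture \ref{conj:C} it is at most $N(\delta,d,\eps)\,e^{\eps|S|}$.
\end{theorem}

The main ingredient in the proofs is a statement on primitive divisors (Corollary \ref{cor:primitive}). Given $n$ generic points on a variety of log general type, the conjectures produce a valuation at which at least one, but fewer than $m$, of the points meet the boundary. The integer $m$ does not depend on $n$. On the other hand, an entropy estimate finds, in any sufficiently large set, many tuples for which no such valuation exists.

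\begin{remark}\leavevmode
\begin{enumerate}
\item We do not know whether Conjecture \ref{conj:LV} alone implies Theorem \ref{thm:B}. None of our constants is effective.
\item In Theorem \ref{thm:D}, the factor $e^{\eps|S|}$ cannot be replaced by $\exp(|S|^\theta)$ for a fixed $\theta<1$ (Example \ref{ex:units}).
\item The statement of \cite[Theorem 1.12]{ADT} allows more general singularities than Corollary \ref{cor:surfaces}. Some restriction is necessary, because its conclusion fails for a surface with quotient singularities (Example \ref{ex:fake}).
\end{enumerate}
\end{remark}

\subsection*{Appendix} The three examples just mentioned are in Appendix \ref{app}.

\section{Previous results}

\subsection{Rational points}
Lang's conjecture implies a uniform bound for rational points on curves of a given genus $g\ge2$ \cite{CHM}, and Pacelli \cite{Pac1} showed that the bound depends on the field only through its degree. The underlying fibered power theorem was extended to surfaces by Hassett \cite{Hassett} and to all dimensions by Abramovich \cite{Afpt}. Abramovich and Voloch \cite{AV} deduced uniformity for non-exceptional rational points.

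\subsection{Integral points}
We need the conjectures only over $\Q$. Let $Z\subset\PP^r_\Q$ be a smooth projective geometrically integral variety of positive dimension. A rational point \emph{meets} a closed subset at $p$ if its reduction modulo $p$ lies in the closure of that subset in $\PP^r_\Z$.

\begin{conjecture}[Lang--Vojta]\label{conj:LV}
Let $E$ be a reduced snc divisor on $Z$ with $K_Z+E$ big. For every $p_0$, the rational points which meet $E$ at no prime $p>p_0$ are not Zariski dense.
\end{conjecture}

\begin{conjecture}[Campana, Abramovich--V\'arilly-Alvarado]\label{conj:C}
Let $E+E'$ be a reduced snc divisor on $Z$ with $K_Z+E$ big. For every $p_0$, the rational points which meet $E'$ at each prime $p>p_0$ at which they meet $E$ are not Zariski dense.
\end{conjecture}

Conjecture \ref{conj:C} is \cite[Conjecture 1.2]{AVA} with weight $0$ on $E$ and weight $1$ on $E'$. It reduces to Conjecture \ref{conj:LV} when $E'=0$, and it follows from Vojta's conjecture with truncated counting functions \cite[Section 3]{AVA}.

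For fixed $S$, the Lang--Vojta conjecture was applied to elliptic curves in \cite{Aell,Pac2}, to principally polarized abelian surfaces in \cite{AM}, and to pointed curves and surface pairs in \cite{ADT}. The last paper relies on the fibered power theorem for pairs of Ascher and Turchet \cite{AT}. Unconditionally, Evertse \cite{Evertse} bounded the number of solutions of the unit equation exponentially in $|S|$. For subvarieties of semiabelian varieties, Han, Luo and Yu \cite{HLY} obtain uniform bounds in terms of the rank of the group of points. No rank appears in our bounds.

\section{Preliminaries and notation}

Log general type is understood as in \cite{ADT}: some desingularization has an snc compactification with big log canonical divisor.

\begin{definition}\label{def:model}
A \emph{pair of degree at most $\delta$} over a ring $R$ consists of closed subschemes $D\subset X\subset\PP^\delta_R$, each defined by forms of degree $\delta$. A \emph{model} of a pair $(X,D)$ over $K$ is a flat projective scheme $\calX$ over $\calO_{K,S}$, or over a local ring $\calO_{K,\fp}$, with an effective Cartier divisor $\calD$, such that the generic fiber is $(X,D)$.
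\end{definition}

\subsection{Stable families}
We use the following known results in characteristic zero.

\begin{theorem}\label{thm:stable}\leavevmode
\begin{enumerate}
\item \cite[Chapter 8]{Kollar} A stable pair has finitely many automorphisms. A stable pair over a finitely generated field becomes, after a finite extension, the generic fiber of a stable family over a smooth projective integral $\Q$-scheme.
\item \cite[Theorem 4.54]{Kollar}, \cite[Section 4]{WW} Let $(\calY,\Theta)\to B$ be a stable family over a smooth base, with geometrically integral klt generic fiber. Its fibered powers $f_n\colon(\calY^n,\Theta_n)\to B$ are stable families with normal total space. The pair $(\calY^n,\Theta_n+f_n^*B')$ is log canonical for every smooth divisor $B'\subset B$.
\item \cite{KP}, \cite[Proposition 2.15]{PX} If moreover $B$ is projective and the family has maximal variation, then $K_{\calY/B}+\Theta$ is big.
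\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lgt}\leavevmode
\begin{enumerate}
\item \cite[Theorem 1.8]{HMX} The volume of the log canonical divisor is constant in a log smooth projective family with reduced boundary.
\item \cite[Theorem 1.2]{KP} If the base and the geometric generic fiber of a dominant morphism of varieties are varieties of log general type, then so is the source.
\end{enumerate}
\end{theorem}

\subsection{Ultraproducts}
Fix a non-principal ultrafilter on $\N$, to which the words ``almost all'' refer. Let $F$ be the corresponding ultrapower of the field $\Q$. Then $\Q$ is algebraically closed in $F$, and every finite extension $F'$ of $F$ is an ultraproduct of number fields of bounded degree. An object is \emph{internal} if it is an ultraproduct of ordinary objects. We will often use \emph{saturation}: countably many internal conditions can be satisfied simultaneously if any finitely many of them can.

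A \emph{prime} of $F'$ is a sequence of primes of the corresponding number fields. It defines a surjective valuation $v\colon F'^\times\to{}^*\Z$, with ring $\calO_v$. The prime is \emph{large} if $v$ is trivial on $\Q$, that is, if the residue characteristics tend to infinity along the ultrafilter. We extend $v$ to the ultraproduct $\CC_v$ of the fields $\CC_p$, on which it has value group ${}^*\Q$. For a convex subgroup $H\subset{}^*\Q$, let $v_H$ denote the valuation $v$ taken modulo $H$. We write $x>H$ if $x$ exceeds every element of $H$.

\section{Hyperbolic models}\label{sec:discs}

In this section $v$ is the extension of $\ord_\fp$ to $\CC_\fp$. A \emph{disc} in $X$ is an analytic map $\phi\colon\{v(u)>h\}\to X$ over $\CC_\fp$, with $h\in\Q$. The \emph{residue classes} of a circle $v(u)=\rho$ are its subsets $\{v(u-u')>\rho\}$. There are infinitely many of them.

\begin{definition}\label{def:discs}
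A model is \emph{hyperbolic at $\fp$} if every disc with $\phi^{-1}(D)\subseteq\{0\}$ has constant reduction in $\calX$. The \emph{depth} at $\fp$ of a point $P\in (X\setm D)(K)$ is the supremum of $v(u_0)-h$ over all discs with $\phi^{-1}(D)=\{0\}$ and $\phi(u_0)=P$. The depth is $0$ if there is no such disc.
\end{definition}

\subsection{Denominators along a disc}

\begin{lemma}\label{lem:slope}
Let $P\in(X\setm D)(K)$, and suppose that one of the following holds.
\begin{enumerate}
\item[(i)] There is a model $(\calX,\calD)$ which is hyperbolic at $\fp$, and $\lambda$ is the intersection multiplicity with $\calD$.
\item[(ii)] We have $D=X\cap\{x_0=0\}$, and $X\setm D$ is the generic fiber of a closed subscheme $\calV\subset\A^\delta$ over $\calO_{K,\fp}$. The point $P$ is $\fp$-integral, its reduction lies on no affine line of $\calV$, and $\lambda=v(x_0)-\min_jv(x_j)$.
\end{enumerate}
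Let $\phi$ be a disc with $\phi(u_0)=P$. If $\phi^{-1}(D)=\emptyset$, then $\lambda\circ\phi$ is constant. If $\phi^{-1}(D)=\{0\}$ and $\rho$ is rational with $h<\rho<v(u_0)$, then
\[
|\lambda(\phi(u))-\lambda(P)|\ge v(u_0)-\rho
\]
on the circle $v(u)=\rho$, outside finitely many residue classes. In case {\rm(i)}, the depth of $P$ is at most $\lambda(P)$.
\end{lemma}

\begin{proof}
(i) Since $\phi$ has constant reduction, a single local equation $g$ of $\calD$ computes $\lambda$ on its image. An analytic function without zeros on a disc has constant absolute value. Hence $\lambda(\phi(u))=c+e\,v(u)$, where $e$ is the order of $g\circ\phi$ at $0$ and $c$ is a constant. This proves the first two claims. The last follows by letting $v(u)$ tend to $h$, because $\lambda\ge0$.

(ii) We write $\phi$ in affine coordinates. The valuation of a vector is the minimum of the valuations of its entries. Suppose that $\phi^{-1}(D)=\emptyset$, and expand $\phi=\sum_{l\ge0}b_l(u-u_0)^l$. If $v(b_l)+l\rho\le0$ for some $l\ge1$ and some $\rho>h$, take the largest such $\rho$. On the closed disc $v(u-u_0)\ge\rho$, the map $\phi$ reduces to a non-constant polynomial map through the reduction $\overline P$ of $P$. This is excluded, so $\phi$ has constant reduction and $\lambda\circ\phi=0$.

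Now suppose that $\phi^{-1}(D)=\{0\}$. Then $\phi=\sum a_lu^l$ has a pole of finite order at $0$. Put $\rho_0=v(u_0)$. By the previous paragraph $\phi$ is integral on the residue class of $u_0$. The supremum of a Laurent series on a residue class is its Gauss norm on the circle, so $v(a_l)+l\rho_0\ge0$ for all $l$.

We claim that equality holds for some $l>0$. If not, let $\rho_1\ge\rho_0$ be the largest number such that $v(a_l)+l\rho_1\ge0$ for all $l<0$. On the circle $v(u)=\rho_1$, the map $\phi$ reduces to a non-constant polynomial in the inverse of the rescaled coordinate, with constant term $\overline a_0$. This is an affine line of $\calV$. It contains $\overline P$: this is clear if $\rho_1=\rho_0$, and otherwise $\overline P=\overline a_0$. The contradiction proves the claim.

For this $l$ we have $v(a_l)+l\rho\le-(\rho_0-\rho)$. The Gauss norm on the circle $v(u)=\rho$ is attained outside finitely many residue classes, and there $\lambda(\phi(u))\ge\rho_0-\rho$, while $\lambda(P)=0$.
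\end{proof}

\subsection{Semistable models}
A model is \emph{semistable} if, at each closed point of a closed fiber, it is \'etale locally isomorphic to a neighborhood of the origin in
\[
\calX=\{x_0\cdots x_a=\pi\}\subset\A^{r+1},\qquad \calD=\{x_{a+1}\cdots x_b=0\}.
\]
Here $0\le a\le b\le r$, and $\pi$ is a non-zero element of $\fp$. The \emph{strata} of a geometric fiber are the connected components of the loci on which $b$ is constant. The next proof is a $p$-adic form of Brody's reparametrization. For the study of analytic curves through their reductions, compare Cherry \cite{Cherry}.

\begin{proposition}\label{prop:strata}
A semistable model is hyperbolic at $\fp$ if every morphism from $\Gm$ to a stratum over $\fp$ is constant.
\end{proposition}

\begin{proof}
Suppose that a disc with $\phi^{-1}(D)\subseteq\{0\}$ has non-constant reduction. After restricting and rescaling, we may assume that it is defined on $|u|\le1$. In a projective embedding of $\calX$, it is given by a vector $\phi$ of power series without common zeros. For $l\ge1$ put
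\[
M_l=\max_{|u|\le1}\frac{\|\phi^{(l)}(u)/l!\|}{\|\phi(u)\|}.
\]
These maxima exist by the maximum principle, and $M_l\to0$. Some $M_l$ is at least $1$, since the reduction is not constant. Let $\varrho=\min_l M_l^{-1/l}\le1$ be attained at $l$, and let $M_l$ be attained at $u_0$. Taylor expansion at any point $u$ of the disc $|u-u_0|\le\varrho$ shows that the supremum of $\|\phi\|$ on this disc equals $\|\phi(u)\|$. So $\|\phi\|$ is constant there. After rescaling, $\phi$ reduces to a vector of polynomials without common zeros and with a non-zero term of degree $l$. We obtain a non-constant morphism $\overline\phi$ from $\A^1$ to the geometric fiber.

All but at most one of the points $c\in\A^1$ have residue disc disjoint from $\phi^{-1}(D)$. Fix such a point. By Hensel's lemma, its residue disc lifts to an \'etale chart at $\overline\phi(c)$. The functions $x_0,\dots,x_b$ pull back to power series without zeros and with constant terms in the maximal ideal. Their reductions therefore vanish identically. Thus the generic point of $\A^1$ maps to the stratum containing $\overline\phi(c)$. It follows that $\overline\phi$ maps the complement of one point into a single stratum, a contradiction.
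\end{proof}

In particular the stable model of a smooth pointed curve is hyperbolic, and its integral points have depth $0$. Conversely, a point in the residue disc of a marking has positive depth. So for curves we recover the usual stably integral points.

\begin{corollary}\label{cor:almostample}
A model as in Corollary \ref{cor:surfaces} is hyperbolic, and $X\setm D$ has no exceptional points.
\end{corollary}

\begin{proof}
Let $X'$ be the normalization of a geometric fiber, and $D'$ the preimage of the boundary and the double locus. Then $X'$ is smooth and $D'$ has normal crossings. Let $C$ be the normalization of a curve not contained in $D'$, and $D_C$ the reduced preimage of $D'$. By almost ampleness \cite[Definition 4.9]{ADT}, there are $q>0$ and an ample line bundle $\mathcal A$ such that $\Sym^q\Omega^1_{X'}(\log D')\otimes\mathcal A^{-1}$ is generated by global sections at a general point of the curve. The pullback of $\Omega^1_{X'}(\log D')$ maps generically onto $\omega_C(D_C)$, so $\deg\omega_C(D_C)>0$. This treats the two dimensional strata. Since $K_X+D$ is ample, it also proves the second assertion.

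If a one dimensional stratum has genus $g$ and $s$ punctures, then by adjunction the log canonical divisor of the fiber has degree $2g-2+s$ on its closure. This degree is positive by stability, so Proposition \ref{prop:strata} applies.
\end{proof}

\section{Fibered powers}\label{sec:powers}

We need a fibered power theorem which locates the poles of the pluricanonical forms it produces. The method, including the treatment of fixed loci, is that of \cite{CHM,Afpt,AT}.

Let $m\ge2$. Let $(Y^c,\Theta^c)$ be a geometrically integral projective klt pair of positive dimension over $F$, with $K_{Y^c}+\Theta^c$ ample. Assume that all coefficients of $\Theta^c$ equal $1-1/m$, and that all log discrepancies are at least $1/m$.

\begin{lemma}\label{lem:descent}
There are a finitely generated subfield $k_0\subset F$, a finite Galois extension $k\subset\oF$ of $k_0$, and a pair $(Y_0,\Theta_0)$ over $k$ with an isomorphism $(Y_0,\Theta_0)_{\oF}\cong(Y^c,\Theta^c)_{\oF}$, such that:
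\begin{enumerate}
\item the group $G$ of automorphisms of $(Y_0,\Theta_0)$ over $k_0$ is finite, and the action on $Y^c_{\oF}$ of each element of $\Gal(\oF/F)$ covers an element of $G$;
\item $(Y_0,\Theta_0)$ is the generic fiber of a stable family $f\colon(\calY,\Theta)\to B$, where $B$ is smooth and projective over $\Q$ with function field $k$, and $K_{\calY/B}+\Theta$ is big.
\end{enumerate}
These properties persist when $k$ is replaced by a larger finite Galois extension of $k_0$.
\end{lemma}

\begin{proof}
Embed $Y^c$ by a very ample multiple of $K_{Y^c}+\Theta^c$. Then $Y^c$ and the support of $\Theta^c$ give an $F$-point of a product of Hilbert schemes. Let $k_0\subset F$ be the smallest field of definition of its orbit under the projective linear group. The orbit has a point over a finite Galois extension $k$, which gives $(Y_0,\Theta_0)$. There are finitely many geometric isomorphisms between this pair and its conjugates over $k_0$. Enlarge $k$ so that all of them are defined over $k$. Each element of $\Gal(\oF/F)$ induces such an isomorphism, and (1) follows.

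After a further enlargement, Theorem \ref{thm:stable}(1) provides the family. Every algebraically closed subfield of $\oF$ over which the pair is defined is a field of definition of the orbit, so it contains $k_0$. Hence the family has maximal variation, and Theorem \ref{thm:stable}(3) applies. For the last assertion, pull the family back to a smooth projective model of the larger field.
\end{proof}

Choose a log resolution $W\to Y_0$, and let $K_W+\Gamma$ be the pullback of $K_{Y_0}+\Theta_0$. Let $\Delta$ be the support of the positive part of $\Gamma$. Let $\Delta^+\supset\Delta$ be the union of the exceptional divisors and the strict transform of $\Theta_0$. By \cite[Proposition 2.36]{KM} we may assume that $\Delta$ is smooth. Enlarging $k$, we may also assume that the components of $\Delta^+$ are geometrically irreducible.

The group $G$ acts diagonally and faithfully on $L_n=k(W^n)$. We normalize divisorial valuations $\nu$ of $L_n$ over $\Q$ to have value group $\Z$, and write $A(\nu)$ for the log discrepancy with respect to $(\calY^n,\Theta_n)$. We call $\nu$ \emph{critical} if $A(\nu)<1$.

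\begin{lemma}\label{lem:critical}
The critical valuations form a finite $G$-stable set, and they are trivial on $k$. For each of them there is a set $I\subset\{1,\dots,n\}$ with $1\le|I|<m$ such that its center on the $i$-th factor $W$ is the generic point of a component of $\Delta$ if $i\in I$, and the generic point of $W$ otherwise.
\end{lemma}

\begin{proof}
If $\nu$ is non-trivial on $k$, shrink $B$ around its center and choose a smooth divisor $B'$ containing the center. Theorem \ref{thm:stable}(2) gives $A(\nu)\ge\nu(f_n^*B')\ge1$. So critical valuations are trivial on $k$, and their log discrepancies can be computed on the generic fiber. This is a klt pair preserved by $G$, so they form a finite $G$-stable set by \cite[Proposition 2.36]{KM}.

Let $x_1,\dots,x_s$ be local parameters at the center of a critical $\nu$ on $W^n$, including equations of all components of $\sum p_i^*\Gamma$ through that point. Let $\gamma_j\le1-1/m$ be the coefficient of $\{x_j=0\}$ in this divisor. A reduced snc pair is log canonical, so
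\[
1>A(\nu)\ge\sum_j(1-\gamma_j)\,\nu(x_j).
\]
Hence all $\gamma_j$ are positive and $s<m$. Since $\Delta$ is smooth, the $s$ divisors come from distinct factors. The center is the generic point of their intersection.
\end{proof}

\begin{theorem}\label{thm:fpt}
There is an $n_0$ such that the following holds for $n\ge n_0$. Let $Z$ be any smooth projective model of $L_n^G$ over $\Q$. Let $E$ be the sum of the prime divisors of $Z$ whose valuations extend to critical valuations. Then $K_Z+E$ is big.
\end{theorem}

\begin{proof}
Choose $\xi\in L_1$ with $g\xi\ne\xi$ for all $g\ne1$ in $G$. Choose an effective Cartier divisor $R$ on $\calY$ outside which all $g\xi$ are regular and all $g\xi-\xi$ with $g\ne1$ are units. If $\nu$ is ramified over $L_n^G$, some $g\ne1$ fixes $\nu$ and acts trivially on its residue field. Considering $p_i^*\xi$, we find that $\nu(p_i^*R)\ge1$ for \emph{every} $i$.

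Write $K_{\calY/B}+\Theta\sim_\Q M+M'+\eta R$ with $M$ ample, $M'$ effective and $\eta>0$ rational. Then
\[
K_{\calY^n}+\Theta_n\sim_\Q\sum_ip_i^*\Big(M+\frac1nf^*K_B\Big)+\sum_ip_i^*(M'+\eta R).
\]
Take $n$ so large that the first sum is ample and $\eta n\ge|G|$. For $q$ large and divisible, let $\Lambda$ be the space of sections of $q(K_{\calY^n}+\Theta_n)$ vanishing on $q\eta\sum p_i^*R$. The ratios of its elements generate $L_n$.

For a rational $q$-canonical form $s$ put $\wt_\nu(s)=1+\ord_\nu(s)/q$. Every non-zero $s\in\Lambda$ satisfies
\[
\wt_\nu(s)\ge A(\nu)+\eta\sum_i\nu(p_i^*R)\ge0 .
\]
The product $\Nm(s)=\prod_gg^*s$ is a rational $q|G|$-canonical form on $Z$. Let $\nu_0$ be the valuation of a prime divisor of $Z$, and $\nu$ an extension with ramification index $e$. The Hurwitz formula gives
\[
e\,\wt_{\nu_0}(\Nm s)=\frac1{|G|}\sum_{g\in G}\wt_{g\nu}(s).
\]
If $e>1$, every term of the sum is at least $\eta n\ge|G|\ge e$. If $e=1$ and $\nu$ is not critical, every term is at least $1$. In both cases $\Nm(s)$ is regular at $\nu_0$. Its weight is non-negative in all cases, so $\Nm(s)$ is a section of $q|G|(K_Z+E)$.

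Finally, let $s,s'\in\Lambda$ be non-zero. The functions $\Nm(ts'-s)/\Nm(s')$ with $t\in\Q$ are the values of the characteristic polynomial of $s/s'$. So $L_n$ is algebraic over the field generated by ratios of sections of $q|G|(K_Z+E)$, and this divisor is big.
\end{proof}

\section{Primitive divisors}

This is the only section in which the conjectures are applied. Let $F'$ be a finite extension of $F$.

\begin{proposition}\label{prop:conj}
Let $L\subset F$ be a finitely generated field of positive transcendence degree. Let $E_1,\dots,E_s$, with $s\ge0$, be divisorial valuations of $L$. Suppose that $K_Z+\sum E_j$ is big on every smooth projective model $Z$ on which they are all divisors. Under Conjecture \ref{conj:LV}, there are a large prime $v$ of $F'$ and a convex subgroup $H\ne0$ of ${}^*\Q$ such that $v_H|_L$ is equivalent to some $E_j$. Under Conjecture \ref{conj:C}, we may also require that $1\notin H$.
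\end{proposition}

\begin{proof}
Let $Z$ be such a model, with $E=\sum E_j$ snc. It is geometrically integral, since $\Q$ is algebraically closed in $F$. The inclusion $L\subset F$ is given by a sequence $(z_i)$ in $Z(\Q)$. Any set containing almost all the $z_i$ is Zariski dense. A large prime, with residue characteristics $p_i$, has its center in a given closed subset exactly when $z_i$ meets that subset at $p_i$ for almost all $i$. This is an internal condition.

By Conjecture \ref{conj:LV}, for each $p_0$ almost all $z_i$ meet $E$ at some prime greater than $p_0$. By saturation, some large prime has its center on $E$. In the same way, under Conjecture \ref{conj:C} some large prime has its center in $E\setm E'$, whenever $E+E'$ is reduced and snc.

Assume Conjecture \ref{conj:LV}. Given a finite set $\Phi\subset L$, choose $Z$ so that the elements of $\Phi$ define morphisms to $\PP^1$. A large prime with center on $E_j$ then satisfies $v(x)<0$ for all $x\in\Phi\setm\calO_{E_j}$. Exhaust the countable field $L$ by an increasing sequence of sets $\Phi$. Some index $j$ occurs infinitely often, and saturation gives a large prime with $v(x)<0$ for all $x\in L\setm\calO_{E_j}$. Let $\varpi$ be a uniformizer of $\calO_{E_j}$, so that $v(\varpi)>0$, and put
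\[
H=\{y\in{}^*\Q: l|y|<v(\varpi)\text{ for all }l\in\N\}.
\]
This is a non-zero convex subgroup, and $v(\varpi)>H$. If $x$ is a unit of $\calO_{E_j}$, then $v(x^l/\varpi)<0$ for all $l\in\Z$, so $v(x)\in H$. Thus $v_H|_L$ is equivalent to $E_j$.

Assume Conjecture \ref{conj:C}, and fix $Z$. Let $C\subset Z$ be closed of codimension at least two. Take a higher model on which the preimage of $C$ lies in the reduced exceptional divisor $E'$, and on which $E'$ and the strict transform of $E$ form an snc divisor. The hypothesis applies to this model as well. Hence some large prime has its center on $Z$ in $E\setm C$. There are countably many sets $C$, so by saturation some large prime $v$ is centered at the generic point of an $E_j$. Then $\calO_v\cap L=\calO_{E_j}$, and we take for $H$ the group of infinitesimals.
\end{proof}

We return to the notation of Section \ref{sec:powers}. Assume that $F'$ contains $k$, and that the isomorphism of Lemma \ref{lem:descent} is defined over $F'$. We identify the points of birational varieties on a common dense open set. If $v_H$ is trivial on $k$, a point of $W(\CC_v)$ extends over the valuation ring of $v_H$. Its \emph{center} is the image in $W$ of the closed point.

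\begin{corollary}\label{cor:primitive}
Assume Conjecture \ref{conj:LV}. Let $n\ge n_0$, and let $P_1,\dots,P_n\in Y^c(F)$ define a point of $W^n$ which is generic over $k$. Then there are a large prime $v$ of $F'$, a convex subgroup $H\ne0$ with $v_H$ trivial on $k$, and a set $I$ with $1\le|I|<m$, with the following property. The center of $P_i$ is the generic point of a component of $\Delta$ if $i\in I$, and the generic point of $W$ otherwise. Under Conjecture \ref{conj:C}, we may require that $1\notin H$.
\end{corollary}

\begin{proof}
Evaluation at $(P_1,\dots,P_n)$ embeds $L_n$ in $F'$. The $P_i$ are fixed by $\Gal(\oF/F)$, so by Lemma \ref{lem:descent}(1) this group acts on $L_n$ through elements of $G$. Hence $L_n^G\subset F$. By Theorem \ref{thm:fpt}, Proposition \ref{prop:conj} applies to $L_n^G$ and the restrictions of the critical valuations. The extensions to $L_n$ of such a restriction are conjugate under $G$, so $v_H|_{L_n}$ is equivalent to a critical valuation. We conclude by Lemma \ref{lem:critical}.
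\end{proof}

\section{Uniformity}\label{sec:unif}

We treat the theorems of the introduction together.

\begin{definition}\label{def:controlled}
Let $(X,D)$ be a pair of degree at most $\delta$ over $K$, and let $a\ge0$ be an integer. A set $\calP\subset(X\setm D)(K)$ is \emph{$a$-controlled at $\fp$} if one of the following holds.
\begin{enumerate}
\item[(A)] Every point of $\calP$ has depth at most $a$ at $\fp$.
\item[(B)] The embedded pair extends to a hyperbolic model of degree at most $\delta$ over $\calO_{K,\fp}$, on which the numbers $\ord_\fp\fd(P)$, for $P\in\calP$, differ by at most $a$.
\item[(C)] Every point of $\calP$ satisfies hypothesis (ii) of Lemma \ref{lem:slope}.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $(X,D)$ be a pair of degree at most $\delta$ over $K$, and let $\calP\subset(X\setm D)(K)$ be a set of non-exceptional points.
\begin{enumerate}
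\item Assume Conjecture \ref{conj:LV}. Suppose that $S$ lies over $S_0$, that $\fa$ is a non-zero ideal of $\calO_{K,S}$, and that $\calP$ is $(\ord_\fp\fa)$-controlled at every $\fp\notin S$. Then $\#\calP\le N(\delta,d,S_0,\eps)\,\tau(\fa)^\eps$.
\item Assume Conjecture \ref{conj:C}. If $\calP$ is $0$-controlled at every $\fp\notin S$, then $\#\calP\le N(\delta,d,\eps)\,e^{\eps|S|}$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. In case (1), put $a_\fp=\ord_\fp\fa$ for $\fp\notin S$ and $a_\fp=0$ for $\fp\in S$. In case (2), put $a_\fp=0$ for $\fp\notin S$ and $a_\fp=1$ for $\fp\in S$. If the theorem fails, there is a sequence of examples, indexed by $j\in\N$, with $\calP$ finite and
\[
\log\#\calP\ge\eps t,\qquad\text{where}\quad t=j+\sum_\fp\log(1+a_\fp).
\]
We pass to the ultraproduct and keep the same letters. Now $K$ is a finite extension of $F$, the pair $(X,D)$ is a pair of degree at most $\delta$ over $K$, the set $\calP$ is internal, and $t$ is infinite. Put $V=X\setm D$.

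\subsection{Choosing a subvariety}
We view $\calP$ as a set of $F$-points of the Weil restriction $\Res_{K/F}V$. Over $\oF$ this scheme is the product of the conjugates $V^\sigma$, for $\sigma\colon K\to\oF$.

Call an internal set \emph{substantial} if it has at least $e^{\eta t}$ elements for some real $\eta>0$. Let $Y$ be a minimal closed subset of $\Res_{K/F}V$ such that $\calP\cap Y(F)$ is substantial. (This is a familiar use of pseudofinite dimension; see \cite{Hrushovski}.) By minimality, $Y$ is irreducible and its $F$-points are dense. So $Y$ is geometrically integral, and it has positive dimension. Replace $\calP$ by $\calP\cap Y(F)$, and fix a real $\eta_0>0$ with $\#\calP\ge e^{3\eta_0t}$.

\begin{lemma}\label{lem:generic}
Let $\mathcal G\subset\calP^n$ be internal, with $\#\mathcal G\ge e^{-\eta_0t}(\#\calP)^n$. Given countably many proper closed subsets of $Y^n_{\oF}$, some element of $\mathcal G$ avoids them all.
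\end{lemma}

\begin{proof}
By saturation it suffices to treat one closed subset $C$, and by adding its conjugates we may assume that it is defined over $F$. We show by induction on $n$ that
\[
\#(C\cap\calP^n)\le n\,e^{\eta_0t}(\#\calP)^{n-1}.
\]
The points of $Y^{n-1}$ over which the fiber of $C$ is all of $Y$ form a proper closed subset, to which the induction hypothesis applies. Among the remaining fibers over $\calP^{n-1}$, one contains the largest number of points of $\calP$, because the family is internally finite. By minimality of $Y$, this number is less than $e^{\eta_0t}$. This proves the inequality, and its right side is less than $\#\mathcal G$.
\end{proof}

\begin{lemma}
The variety $Y$ is of log general type.
\end{lemma}

\begin{proof}
No point of $\calP$ is exceptional in $V$. Indeed, suppose that such a point lies on a positive dimensional subvariety which is not of log general type. Spread out this subvariety and a log resolution over a finitely generated $\Q$-subalgebra of $\oF$. By Theorem \ref{thm:lgt}(1), almost all terms of the sequence representing the point would be exceptional.

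By Lemma \ref{lem:generic}, some $P\in\calP$ is generic in $Y$ over a countable algebraically closed field of definition $k'$. Let $P^{(1)},\dots,P^{(e)}$ be its coordinates in $\prod V^\sigma$. Let $Y^{(i)}$ be the locus of $P$ over the algebraic closure of $k'(P^{(1)},\dots,P^{(i)})$. Then $Y^{(0)}=Y_{\oF}$, and $Y^{(e)}$ is a point. The closure of the image of $Y^{(i-1)}$ in the $i$-th factor contains $P^{(i)}$, so it is a point or of log general type. The same then holds for its normalization in any finite extension of its function field. Moreover $Y^{(i)}$ is a component of the geometric generic fiber of this projection. We conclude by descending induction, applying Theorem \ref{thm:lgt}(2) after normalization and Stein factorization.
\end{proof}

Let $(\widetilde Y,\widetilde\Delta)$ be a log resolution of the closure of $Y$ in $\Res_{K/F}X$, where $\widetilde\Delta$ is the reduced preimage of the complement of $Y$. Choose $m\ge2$ such that $K_{\widetilde Y}+(1-\frac1m)\widetilde\Delta$ is big. Let $(Y^c,\Theta^c)$ be the canonical model of this klt pair \cite{BCHM}. The map $\widetilde Y\dashrightarrow Y^c$ extracts no divisors and does not decrease log discrepancies. So the log discrepancies of $(Y^c,\Theta^c)$ are at least $1/m$, and they are at least $1$ for valuations not centered on $\widetilde\Delta$.

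Section \ref{sec:powers} now provides $k$, $W$, $\Delta\subset\Delta^+$ and $n_0$. We may assume that $n_0\ge m$. Fix $F'$ as in Corollary \ref{cor:primitive}, containing all conjugates of $K$. The projections give rational maps $\psi_\sigma\colon W_{F'}\dashrightarrow X^\sigma$. Let $\Delta_\sigma$ be the union of the prime divisors which $\psi_\sigma$ maps into $D^\sigma$. By the previous paragraph,
\begin{equation}\label{eq:boundary}
\Delta\subset\bigcup_\sigma\Delta_\sigma\subset\Delta^+ .
\end{equation}
Choose a closed set $\Sigma\subset W_{F'}$ of codimension at least two, outside which each $\psi_\sigma$ is a morphism with $\psi_\sigma^{-1}(D^\sigma)=\Delta_\sigma$ as sets. Let $k_1\subset F'$ be a countable field containing $k$ over which $\Sigma$ is defined.

\subsection{Discs through generic points}
For a prime $v$ of $F'$, let $a_v$ be the maximum of $a_\fp$ over the primes $\fp$ of $K$ induced by $v$ through the embeddings $\sigma$.

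\begin{proposition}\label{prop:local}
Let $(P_1,\dots,P_n)\in\calP^n$ be generic over $k_1$, with $n\ge n_0$. Let $v$, $H$ and $I$ be given by Corollary \ref{cor:primitive}, with $1\notin H$ in case {\rm(2)}. Then $a_v>H$.
\end{proposition}

\begin{proof}
Pick $i\in I$ and $j\notin I$. By \eqref{eq:boundary}, the center of $P_i$ lies on some $\Delta_\sigma$. We identify $K$ with $\sigma(K)$, write $\psi=\psi_\sigma$, and let $\fp$ be the prime below $v$. In case (1) we have $\fp\notin S$, because $v$ is large. In case (2), if $\fp\in S$ then $a_v\ge1>H$. So we may assume that $\calP$ is $a_\fp$-controlled at $\fp$. One of (A), (B), (C) then holds for almost all terms of our sequence. On $K$, the valuations $v$ and $\ord_\fp$ differ by a finite factor, which does not affect comparisons with $H$.

Let $\calO\supset k$ be the valuation ring of $v_H$ in $\CC_v$, and $\kappa$ its residue field.

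\smallskip\noindent\emph{Step 1: the generic value of $\lambda$.}
In cases (B) and (C), the function $\lambda$ of Lemma \ref{lem:slope} has the form
\[
\lambda(x)=\min_sv(g_s(x))-e\min_lv(x_l)
\]
for finitely many forms $g_s$ of a degree $e\le\delta$. Write $\psi=(x_0:\dots:x_\delta)$ with $x_l\in k[U]\otimes_k\CC_v$, where $U\subset W$ is a dense affine open set. Each non-zero element among the $x_l$ and the $g_s(x)$ is a scalar multiple of an element of $k[U]\otimes_k\calO$ with non-zero reduction. Let $\Omega\subset U_\kappa$ be the dense open set where none of these reductions vanishes. Then there is a $c\in{}^*\Q$ such that $\lambda(\psi(P))\equiv c\pmod H$ whenever $P\in W(\CC_v)$ reduces into $\Omega$. In case (A) put $\Omega=W_\kappa$.

\smallskip\noindent\emph{Step 2: a disc through $P$, for $P=P_i$ and for $P=P_j$.}
Put $r=\dim W$. The center of $P$ has a standard \'etale neighborhood
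\[
W^\circ=\Spec k[z_1,\dots,z_r,y][1/\beta]/(\alpha),\qquad \partial\alpha/\partial y\text{ invertible},
\]
in which $\Delta^+$ is given by $z_1=0$ if $P=P_i$, and is empty if $P=P_j$. We have $P\in W^\circ(\calO)$.

The closure of $z(W^\circ_\kappa\setm\Omega)$ is a proper subset of $\A^r_\kappa$. Since $\Q\subset\kappa$, we can choose $b=(1,b_2,\dots,b_r)\in\Q^r$ such that the reduction of the line $z(P)+ub$ is not contained in it. The line itself avoids $z(\Sigma\cap W^\circ)$. Indeed, $z(\Sigma\cap W^\circ)+\A^1b$ has dimension less than $r$ and is defined over $k_1$, while $z(P)$ is generic over $k_1$.

Substitute $z=z(P)+ub$ and $y=y(P)+y'$. Up to units of $\calO$, the polynomials $\alpha$ and $\beta$ become
\[
y'+\sum_{(s,l)\ne(0,0),(0,1)}\alpha_{sl}u^sy'^l\qquad\text{and}\qquad 1+\sum_{(s,l)\ne(0,0)}\beta_{sl}u^sy'^l ,
\]
with finitely many coefficients, all in $\calO$. Choose $0<h_0\in H$ such that these coefficients have valuation at least $-h_0$, and put $h=4h_0$. Rescale $u$ and $y'$ by elements of valuation $4h_0$ and $2h_0$ respectively. Hensel's lemma, applied term by term in the ultraproduct, then solves $\alpha=0$ by an internal power series $y'(u)$ on $v(u)>h$, with $y'(0)=0$ and $v(y'(u))\ge2h_0$. Along this solution $\beta$ is a unit of $\calO$. We obtain an internal disc $\iota$ through $P$ which takes values in $W^\circ(\calO)$ and avoids $\Sigma$.

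If $P=P_j$, put $u_0=0$. If $P=P_i$, put $u_0=z_1(P)$, so that $v(u_0)>H$, and translate the parameter to make $z_1(\iota(u))=u$. In both cases $\phi=\psi\circ\iota$ is an internal disc in $X$ with $\phi(u_0)=\psi(P)$. We have $\phi^{-1}(D)=\{0\}$ if $P=P_i$, and $\phi^{-1}(D)=\emptyset$ if $P=P_j$.

By the choice of $b$, the point $\iota(u)$ reduces into $\Omega$ unless $u$ lies in one of finitely many classes modulo the maximal ideal of $\calO$. As $2h\in H$, each of these classes meets at most one residue class of the circle $v(u)=2h$.

\smallskip\noindent\emph{Step 3: conclusion.}
In case (A), the disc through $P_i$ shows that the depth of $\psi(P_i)$ exceeds $H$, because $v(u_0)-h>H$. Thus $a_\fp>H$.

In cases (B) and (C), apply Lemma \ref{lem:slope} to each disc with $\rho=2h$. We can choose $u$ on this circle outside the residue classes excluded by the lemma and by Step 2, and then $\lambda(\phi(u))\equiv c\pmod H$. The disc through $P_j$ gives $\lambda(\psi(P_j))\equiv c\pmod H$. The disc through $P_i$ gives $|\lambda(\psi(P_i))-c|>H$. Therefore
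\[
|\lambda(\psi(P_i))-\lambda(\psi(P_j))|>H .
\]
In case (B) this forces $a_\fp>H$. In case (C) it is impossible, since both terms vanish.
\end{proof}

\subsection{A covering lemma}
The following is a statement about ordinary finite sets.

\begin{lemma}\label{lem:entropy}
Given $m$, $n_0$ and $\eta>0$, there is an $n_1$ with the following property. Let $(T(P))_{P\in\mathcal Q}$ be a non-empty finite family of subsets of a finite set $T$. Then there is an $n\in[n_0,n_1]$ such that, for a proportion at least $e^{-\eta|T|}$ of the tuples $(P_1,\dots,P_n)\in\mathcal Q^n$, every element of $\bigcup T(P_i)$ lies in $T(P_i)$ for at least $m$ indices $i$.
\end{lemma}

\begin{proof}
Let $U_l$ be the union of $2^l$ members of the family, chosen uniformly and independently. Let $\mathcal E_l$ be its Shannon entropy. Since $-q\log q\le\sqrt q\,(1-q)$ on $[0,1]$, an event of probability $q=e^{-y}$ has entropy at most
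\[
2\sqrt{q(1-q)}\le2\min(y,1/y)^{1/2}.
\]
For $x\in T$, the event $x\notin U_l$ has probability $e^{-2^ly_x}$ for some $y_x\in[0,\infty]$. The sum of its entropies over all $l$ is therefore at most $4/(1-2^{-1/2})<14$. By subadditivity, $\sum_l\mathcal E_l\le14|T|$.

Fix an integer $J\ge14m/\eta$. For some $l\in[n_0,n_0+J)$ we have $\mathcal E_l\le\eta|T|/m$. By Jensen's inequality, $m$ independent copies of $U_l$ coincide with probability
\[
\sum_{U\subset T}\Pr(U_l=U)^m\ge e^{-(m-1)\mathcal E_l}\ge e^{-\eta|T|}.
\]
When they coincide, each element of the union is covered at least $m$ times. Take $n=m2^l$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the internal set
\[
T=\{(v,l): v\text{ a prime of }F',\ l\in{}^*\Z,\ l\ge0,\ 2^l\le a_v\}.
\]
For an integer $a\ge0$, at most $3\log(1+a)$ integers $l\ge0$ satisfy $2^l\le a$. Hence $|T|\le3d[F':F]\,t$.

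Fix a projective embedding of $W$ and finitely many forms defining $\Delta$, all over $k$. For $P\in W(F')$, let $\ell_v(P)$ be the minimum valuation of these forms at coordinates of $P$ normalized to have minimum valuation $0$. This is an internal function of $(v,P)$. If $v_H$ is trivial on $k$, then $\ell_v(P)>H$ exactly when the center of $P$ lies on $\Delta$. For $P\in\calP$ put
\[
T(P)=\{(v,l)\in T:2^l\le\ell_v(P)\},
\]
with $T(P)=\emptyset$ if $P$ lies outside the chosen common open set of $Y_{F'}$ and $W_{F'}$.

Apply Lemma \ref{lem:entropy} term by term, with $\eta=\eta_0/(3d[F':F])$. Since $n$ is bounded, it takes a single value for almost all terms. By Lemma \ref{lem:generic}, there is a tuple $(P_1,\dots,P_n)\in\calP^n$, generic over $k_1$, for which every element of $\bigcup T(P_i)$ is covered at least $m$ times.

Take $v$, $H$ and $I$ from Corollary \ref{cor:primitive}, and let $i\in I$. Then $\ell_v(P_i)>H$, and $a_v>H$ by Proposition \ref{prop:local}. Choose $l$ with
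\[
2^l\le\min(a_v,\ell_v(P_i))<2^{l+1}.
\]
Then $2^l>H$ and $(v,l)\in T(P_i)$. So $(v,l)\in T(P_j)$ for at least $m$ indices $j$. Each of them satisfies $\ell_v(P_j)>H$, and therefore belongs to $I$. This contradicts $|I|<m$.
\end{proof}

\begin{proof}[Proofs of the results in the introduction]
Theorems \ref{thm:A} and \ref{thm:B} follow from Theorem \ref{thm:main} using condition (B), and Theorem \ref{thm:C} follows using condition (A). For Theorem \ref{thm:D}, homogenize the equations of the generic fiber to obtain $X$, put $D=X\cap\{x_0=0\}$, and use condition (C) with $\fa=(1)$.

It remains to prove Corollary \ref{cor:surfaces}. Stable surface pairs of volume $v$ with reduced boundary are bounded \cite{Alexeev}. So a fixed multiple of $K_X+D$ embeds $(X,D)$ over $K$ as a pair of degree bounded in terms of $v$. By Corollary \ref{cor:almostample}, there are no exceptional points and the model is hyperbolic. By Lemma \ref{lem:slope}, the depth of $P$ at $\fp\notin S$ is at most $\ord_\fp\fd(P)$. Now apply Theorem \ref{thm:C}.
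\end{proof}

\appendix
\section{Examples}\label{app}

\begin{example}[Abramovich \cite{Aell}]\label{ex:cusp}
Let $y^2=x^3+ax+b$, with $a,b\in\Z$, be an elliptic curve of positive rank. Any finite set of affine rational points becomes integral on $y^2=x^3+c^4ax+c^6b$ for a suitable integer $c$. The fibers at primes dividing $c$ are affine lines. So the condition on reductions in Theorem \ref{thm:D} cannot be dropped, and neither can hyperbolicity in Theorem \ref{thm:A}.
\end{example}

\begin{example}\label{ex:units}
Let $\calV$ be defined by $x_1+\dots+x_r=1$ and $x_1\cdots x_rx_{r+1}=1$. Its fibers lie in a torus, so they contain no affine lines. A subvariety of a torus which is not of log general type has positive dimensional stabilizer \cite{Asemi}. Hence an exceptional point lies on a translate of a one-parameter subgroup contained in $\calV$, and some subsum of $x_1+\dots+x_r$ vanishes at it.

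By a theorem of Granville, in the form \cite[Theorem 1]{EMST}, there is a $c>0$ such that for every large $s$ some set of $s$ primes gives at least $\exp(c\,s^{1-1/r}(\log s)^{-1/r})$ solutions without vanishing subsums. As $r$ is arbitrary, no bound $N\exp(|S|^\theta)$ with a fixed $\theta<1$ holds in all dimensions.
\end{example}

\begin{example}\label{ex:fake}
Let $M$ be a fake projective plane with an automorphism of order $7$, and let $\pi\colon M\to X$ be the quotient. By Keum \cite{Keum}, the automorphism has three fixed points, and the minimal resolution of $X$ is an elliptic surface. By rigidity, everything is defined over a number field $K$. Since $X$ contains a curve of geometric genus one, we may enlarge $K$ so that $X(K)$ is infinite.

The map $\pi$ is \'etale in codimension one. So $(X,0)$ is a klt stable pair, and $\Sym^{[q]}\Omega_X^{[1]}$ is the invariant summand of $\pi_*\Sym^q\Omega^1_M$. The bundle $\Omega^1_M$ is ample, because $M$ is a compact ball quotient. Let $\mathcal A$ be very ample on $X$. By vanishing for ample bundles and Castelnuovo--Mumford regularity, $\Sym^{[q]}\Omega^{[1]}_X\otimes\mathcal A^{-1}$ is globally generated for large $q$.

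For $S$ large, the same holds on all fibers of a model over $\calO_{K,S}$, and this model is good in the sense of \cite{ADT}, since any two models agree outside finitely many primes. Thus every fiber has almost ample log cotangent sheaf in the sense of \cite[Definition 4.9]{ADT}. The boundary is empty, so all of the infinitely many rational points are integral. They are exceptional, in agreement with Theorem \ref{thm:C}.
\end{example}

\end{document}
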